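\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dvol}{\,d\mathrm{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ric}{\mathbf{Ric}}
\newcommand{\KK}{\mathcal K}

\begin{document}
\title{Volume comparison for Dini continuous Lorentzian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
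We extend the volume comparison theorem for spacelike hypersurfaces, due to Treude and Grant for smooth metrics and to Graf for $\mathcal C^{1,1}$-metrics, to Dini continuous metrics whose maximizers stay uniformly timelike. The latter condition is automatic if the metric is log-Lipschitz along a single timelike vector field. The timelike Ricci bound may hold in the sense of distributions, or only for approximating metrics with a common Dini modulus and up to errors that are small in $L^1$. We do not assume nonbranching, and the initial set is an arbitrary compact set.

As an intermediate step we prove a sharp d'Alembert comparison, using an elliptic approximation of the time separation. Hawking's bound on the time separation follows. Finally, we show that the theorem becomes false if the Dini modulus of the approximating metrics is replaced by $|\log r|^{-1/2}$.
\end{abstract}

\maketitle

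\section{Introduction}

A lower bound on the timelike Ricci curvature and an upper bound on the mean curvature of a spacelike hypersurface $\Sigma$ limit the growth of volume to the future of $\Sigma$. Treude and Grant \cite{TG} expressed this as the monotonicity of a volume ratio and derived Hawking's singularity theorem from it. Graf \cite[Thm.~1.1]{Graf} proved the same monotonicity for $\mathcal C^{1,1}$-metrics, above compact sets $A\subset\Sigma$ with negligible boundary and for as long as all normal geodesics from $A$ exist.

Since then comparison geometry has reached rougher spacetimes. Distributional Ricci bounds imply the timelike measure contraction property of Cavalletti and Mondino \cite{CM} for $\mathcal C^1$-metrics, by Braun and Calisti \cite{BC}, and for Lipschitz metrics, by Braun and S\'alamo Candal \cite{BS}. The paper \cite{BS} is the closest to ours. It proves Bishop--Gromov and d'Alembert comparison for the time separation from a point, while its statements on hypersurfaces need a nonbranching assumption. Hawking's theorem is known for Lipschitz metrics \cite{CGHKS}, and for $W^{1,p}$-metrics with Riemann tensor in $L^p$, $p>2n$, which become $\mathcal C^1$ after a change of atlas \cite{KRSV}. Mondino, Ryborz and S\"amann \cite{MRS} obtain synthetic Ricci bounds for uniform limits of smooth metrics that satisfy the bound without error, if the maximizers of the limit have a causal character.

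Below Lipschitz regularity, smoothing a metric produces curvature errors that are in general small only in $L^1$. This is too weak to control the Raychaudhuri equation along the geodesics of the smoothed metric. We therefore approximate the time separation instead. Our main result is the following.

\begin{theorem}[Volume comparison]\label{thm:main}
Let $\kappa,\beta\in\R$, and let $(M,g)$ be a globally hyperbolic spacetime with a Dini continuous metric and uniformly timelike maximizers (Def.~\ref{def:U}). Assume that $(M,g,\Sigma)$ satisfies $CCC(\kappa,\beta)$ (Def.~\ref{def:CCC}). Then $\tau_\Sigma\le b_{\kappa,\beta}$. For every compact $A\subset\Sigma$ and every $B\subset\Sigma_{\kappa,\beta}$ of finite, non-zero area the function
\[
t\mapsto\frac{\vol B_A^+(t)}{\vol_{\kappa,\beta}B_B^+(t)}
\]
is nonincreasing on $(0,\infty)$ and bounded by $\area A/\area_{\kappa,\beta}B$. More precisely,
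\begin{equation}\label{eq:main}
\vol B_A^+(t)=\int_0^{\min(t,b_{\kappa,\beta})}a(s)f_{\kappa,\beta}(s)^{n-1}\,ds
\end{equation}
for a nonincreasing function $a$ with $0\le a\le\area A$.
\end{theorem}

If $g\in W^{1,2}_{\rm loc}$, the usual distributional inequality implies the Ricci condition in $CCC(\kappa,\beta)$. In general $g$ need not have any weak derivative. The assumption on maximizers takes the place of the existence assumption in \cite{Graf}. For H\"older metrics it says precisely that no unit speed maximizer has unbounded velocity. It holds automatically if $g$ is log-Lipschitz along one timelike vector field (Prop.~\ref{prop:U}). So no assumption on geodesics remains for Lipschitz metrics, for log-Lipschitz $W^{1,2}$-metrics, or for stationary Dini continuous $W^{1,2}$-metrics.

One would like to replace Dini continuity by continuity. For our curvature condition this is impossible.

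\begin{theorem}\label{thm:example}
For every $n\ge3$ there is a Lipschitz spacetime $(\R^n,g)$ with a hypersurface $\Sigma$ such that:
\begin{enumerate}
\item all assumptions of Thm.~\ref{thm:main} with $\kappa=\beta=0$ hold, except the Ricci condition;
\item $g$ is a locally uniform limit of smooth metrics $g_j$ with $\Ric_{g_j}\to0$ in $L^1_{\rm loc}$, which locally have the common modulus of continuity $C|\log r|^{-1/2}$;
\item the monotonicity and the volume bound of Thm.~\ref{thm:main} both fail.
\end{enumerate}
\end{theorem}

For the moduli $|\log r|^{-\gamma}$ the theorem is thus true if $\gamma>1$ and false if $\gamma\le\frac12$. We do not settle the range in between. Nor do we decide whether the assumption on maximizers can be dropped for H\"older metrics, or whether the exact distributional bound suffices for merely continuous $W^{1,2}$-metrics.

The proof uses a resolvent equation for the operator $u\mapsto\dv(-\nabla u/|\nabla u|^2)$. The ellipticity of such $p$-d'Alembertians and their Bochner formula entered Lorentzian geometry in \cite{octet,BGMOS}; see \cite{Braun} for an application to rough metrics. Deducing Laplacian bounds for a distance function from gradient estimates for a regularization follows the Riemannian arguments of \cite{MS,GMS}. Weak Bochner formulas for continuous Riemannian $W^{1,2}$-metrics were used in \cite{MR}.

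The paper is organized as follows. Section~\ref{sec:setting} contains the definitions, the causality theory we need and the criteria for uniformly timelike maximizers. In section~\ref{sec:comparison} we construct the approximating time functions and prove the d'Alembert and volume comparison theorems. Section~\ref{sec:app} gives applications and section~\ref{sec:example} proves Thm.~\ref{thm:example}. Two elliptic lemmas are proved in the appendix.

\subsection*{Notation}
$M$ is a connected smooth manifold of dimension $n\ge2$, and $g$ is a continuous, time oriented metric of signature $(-,+,\dots,+)$. We fix a complete smooth Riemannian metric $h$, with norm $\|\cdot\|$ and distance $d$. For causal $v$ we put $|v|=\sqrt{-g(v,v)}$. A function or tensor field is \emph{Dini continuous} if locally, in charts, it has a concave modulus of continuity $\omega$ with $\int_0^1\omega(r)\,dr/r<\infty$. Hypersurfaces are embedded, of class $\mathcal C^1$, and have Dini continuous tangent planes. The induced measure on a spacelike hypersurface is written $dA$.

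\section{The Lorentzian setting}\label{sec:setting}

\subsection{Basic definitions and results}
Causal curves are locally Lipschitz and future directed. The time separation $\tau(q,x)$ is the supremum of the $g$-lengths of causal curves from $q$ to $x$, and is $0$ if there are none. A \emph{maximizer} is a causal curve whose length is the time separation of its endpoints. For $A\subset M$ let $\tau_A=\sup_{q\in A}\tau(q,\cdot)$.

Global hyperbolicity means that $M$ is non-totally imprisoning and has compact causal diamonds. We use the following consequences, proved for continuous metrics in \cite{Saemann}. The set $J^+(K)\cap J^-(K')$ is compact for compact $K,K'$. Causal curves in a compact set have bounded $h$-length, so every sequence of them has, after reparametrization, a subsequence converging uniformly to a causal or constant curve. Length is upper semicontinuous under this convergence. Causally related points are joined by maximizers.

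A hypersurface $\Sigma$ is \emph{future causally complete} (FCC) if $J^-(p)\cap\Sigma$ has compact closure in $\Sigma$ for all $p\in J^+(\Sigma)$. As in \cite{Graf}, the future ball above $A\subset\Sigma$ is
\[
B_A^+(t)=\{x:\ 0<\tau_\Sigma(x)<t\text{ and }\tau(q,x)=\tau_\Sigma(x)\text{ for some }q\in A\}.
\]

\begin{defn}[Uniformly timelike maximizers]\label{def:U}
$(M,g)$ has \emph{uniformly timelike maximizers} if for every compact $K$ and $c>0$ there is $c'>0$ such that each maximizer $\gamma$ in $K$ with $L_g(\gamma)\ge cL_h(\gamma)$ satisfies $|\dot\gamma|\ge c'\|\dot\gamma\|$ almost everywhere.
\end{defn}

\begin{lem}\label{lem:ends}
Given a compact set $K$ and $R>0$ there are $C,r>0$ with the following property. If $\gamma$ is a unit speed timelike curve in $K$ from $q$ to $x$ with $\|\dot\gamma\|\le R$, then
\[
\tau(q',x')\ge L_g(\gamma)-C\big(d(q,q')+d(x,x')\big)\qquad\text{whenever }d(q,q'),\,d(x,x')\le r.
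\]
\end{lem}

\begin{proof}
We may assume that the right hand side is positive. Put $L=L_g(\gamma)$ and $s=Cd(x,x')$, and suppose $s>0$. In a chart, $(x-\gamma(L-s))/s$ is an average of values of $\dot\gamma$. For small $s$ it therefore lies in a fixed compact subset of the timelike cone at $x$. If $C$ is large and $r$ is small, the straight segment from $\gamma(L-s)$ to $x'$ is timelike. Replace the last piece of $\gamma$ by this segment, and do the same at the other end.
\end{proof}

\begin{lem}[Time separation]\label{lem:tau}
Let $(M,g)$ be globally hyperbolic with uniformly timelike maximizers. Let $\Sigma$ be a spacelike, acausal, FCC hypersurface, put $M_+=J^+(\Sigma)$, and let $A$ be either $\Sigma$ or a compact subset of $\Sigma$.
\begin{enumerate}
\item $M_+$ is closed and is a manifold with boundary $\Sigma$. The function $\tau_\Sigma$ is locally Lipschitz on $M$ and positive exactly on $M_+\setminus\Sigma$. If $t$ is a future increasing $\mathcal C^1$ defining function for $\Sigma$ near $x_0\in\Sigma$, then $\tau_\Sigma(x)=(1+o(1))\,t(x)/|\nabla t(x_0)|$ as $x\to x_0$ in $M_+$.
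\item For $\theta>0$ the function $\max(\tau_A,\theta\tau_\Sigma)$ is locally Lipschitz. If $\tau_A(x)\ge\theta\tau_\Sigma(x)>0$, there is a unit speed maximizer of length $\tau_A(x)$ from $A$ to $x$. Its velocity is bounded in terms of $\theta$ and any compact set containing $x$.
\item On the open set $\{\tau_A>0\}$ the function $\tau_A$ is locally Lipschitz, and $V_A:=-\nabla\tau_A$ is a future directed unit timelike vector almost everywhere.
\item For every compact $K\subset M_+$ there is a compactly supported Lipschitz function $\chi:M_+\to[0,1]$ which equals $1$ on $K$ and is nonincreasing along causal curves.
\end{enumerate}
\end{lem}

\begin{proof}
A compact set $K$ is covered by finitely many sets $J^-(p_i)$. So the causal curves from $\Sigma$ to $K$ start in a compact subset of $\Sigma$, lie in one compact set and have bounded $h$-length. Taking limit curves shows that $\Sigma$ and $M_+$ are closed and that positive values of $\tau_A$ are attained. By acausality it also shows that the causal curves from $\Sigma$ to $x$ shrink to $x_0$ as $x\to x_0\in\Sigma$.

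Near $x_0$, future causal vectors satisfy $dt(v)\ge|\nabla t||v|$ and $dt(v)\ge c\|v\|$. The first inequality, together with segments parallel to the normal at $x_0$, shows that $M_+=\{t\ge0\}$ near $x_0$ and gives the expansion in (1). The second then shows that $\tau_\Sigma$ is at least $cs$ at the end of an initial piece of small $h$-length $s$ of any causal curve $\gamma$ from $\Sigma$ to $x\in K$. Since $\tau_\Sigma$ is monotone along $\gamma$ and $L_h(\gamma)$ is bounded, $L_h(\gamma)\le C\tau_\Sigma(x)$.

Hence the maximizers in (2) satisfy $L_g\ge c\theta L_h$, and their velocities are bounded by Def.~\ref{def:U}. Lem.~\ref{lem:ends} gives $\tau_A(x')\ge\tau_A(x)-Cd(x,x')$ for $x'$ near $x$, uniformly over $x\in K$ with $\tau_A(x)\ge\theta\tau_\Sigma(x)$. With $A=\Sigma$ this proves that $\tau_\Sigma$ is locally Lipschitz. Together the two bounds prove (2), and the first assertion of (3) follows.

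Let $\tau_A$ be positive and differentiable at $x$. Timelike segments give $d\tau_A(v)\ge|v|$ for all future timelike $v$, so $V_A$ is future timelike and $|V_A|\ge1$. Let $v$ be a limit of the chords $(x-\gamma(L-s))/s$ of a maximizer as $s\to0$. Then $d\tau_A(v)=1$, and $|v|\ge1$ by convexity. So $|V_A|\le1$.

For (4) choose $c>0$ and finitely many points $p_i$ such that $\sigma=\max_i\tau(\cdot,p_i)\ge2c$ on $K$. The set $M_+\cap\bigcup_iJ^-(p_i)$ is compact, so Def.~\ref{def:U} and Lem.~\ref{lem:ends} show that $(\sigma-c)_+$ is Lipschitz on $M_+$. Take $\chi=\min(1,(\sigma-c)_+/c)$.
\end{proof}

\subsection{Criteria for uniformly timelike maximizers}
For continuous metrics maximizers can degenerate, because of the bubbling found in \cite{CG}. For Lipschitz metrics they cannot \cite{GL,LLS}. The next result shows that only the regularity in one timelike direction matters.

\begin{prop}\label{prop:U}
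Let $(M,g)$ be globally hyperbolic and let $Z$ be a smooth future timelike vector field with local flow $\Phi_s$. Suppose that on each compact set $\|\Phi_s^*g-g\|\le C\omega_0(|s|)$ for small $s$. Here $\omega_0$ is a concave modulus and $s^{-\gamma_0}\omega_0(s)$ is nondecreasing for some $\gamma_0>0$.
\begin{enumerate}
\item If $\int_0ds/\omega_0(s)=\infty$, for instance if $\omega_0(s)=s|\log s|$ near $0$, then $(M,g)$ has uniformly timelike maximizers.
\item In any case, $(M,g)$ has uniformly timelike maximizers if and only if every maximizer of positive length has a Lipschitz unit speed parametrization.
\end{enumerate}
\end{prop}

\begin{proof}
Parametrize maximizers in a compact set by $g(\dot\gamma,Z)=-1$, so that $\|\dot\gamma\|$ is comparable to $1$, and put $e=|\dot\gamma|$. For a parameter interval $I$ of length at most a small $r_0$, let $e_I$ and $y_I$ be the means of $e$ and $e^2$. Define $\delta$ on $I$ by $\delta'=(y_I-e^2)/2$, with $\delta=0$ at both ends. Then $|\delta|\le|I|y_I$. The vector $w=\dot\gamma+\delta'Z$ is bounded and satisfies $-g(w,w)\ge y_I$. Also $-g(w,Z)\ge\frac12$, because $e|Z|\le1$. So the curve $\Phi_\delta(\gamma)$ has squared speed at least $y_I-C\omega_0(|I|y_I)$, and it is future timelike if this number is positive. In either case maximality gives
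\begin{equation}\label{eq:var}
y_I-e_I^2\le C\omega_0(|I|y_I).
\end{equation}

Suppose that $\omega_0(|I|y_I)\le\eta y_I$ with $\eta$ small, and let $I=I_0\supset I_1\supset\cdots$ be successive halves. As long as $y_{I_k}\le8y_I$, \eqref{eq:var} bounds the variance of $e$ on $I_k$ by $C2^{-\gamma_0k}\eta y_I$. Consecutive means then differ by at most $C2^{-\gamma_0k/2}\sqrt{\eta y_I}$. By induction $|e_{I_k}-\sqrt{y_I}|\le\frac12\sqrt{y_I}$ and $y_{I_k}\le4y_I$ for all $k$. Let $\rho(a)=\min(r_0,a^{-2}\omega_0^{-1}(\eta a^2))$, which is nondecreasing in $a$. By concavity of $\omega_0$ we have shown:
\begin{equation}\label{eq:epsreg}
|I|\le\rho(a)\text{ and }y_I\ge a^2\quad\Longrightarrow\quad e\ge a/2\text{ a.e.\ on }I.
\end{equation}

(1) If $L_g\ge cL_h$, the mean of $e$ over the whole curve is at least some $c_1>0$. If the parameter interval is shorter than $\rho(c_1)$, we are done. Otherwise \eqref{eq:epsreg} gives $e\ge c_1/2$ on some interval of length at least $\rho(c_1)/2$. If $e\ge2a$ on an interval of length at least $\rho(a)/2$, then by \eqref{eq:epsreg} $e\ge a/2$ for a further length $\rho(a)/2$ on each side. The divergence of $\int_0ds/\omega_0$ implies $\sum_i\rho(4^{-i}a)=\infty$. So a bounded number of such steps covers the curve.

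(2) Necessity is clear. For sufficiency, suppose that maximizers $\gamma_i$ in a compact set have mean speed at least $c_1$ while $\operatorname{ess\,inf}e_i\to0$. By \eqref{eq:epsreg} their parameter lengths are bounded below, so a subsequence converges to a causal curve $\gamma$ of positive length, again with $g(\dot\gamma,Z)=-1$. Its endpoints are joined by a maximizer with bounded velocity, so $\tau$ is lower semicontinuous at this pair by Lem.~\ref{lem:ends}. It follows that $\gamma$ is a maximizer and $L_g(\gamma_i)\to L_g(\gamma)$. By upper semicontinuity the lengths then converge on every subinterval. By assumption $|\dot\gamma|\ge2a$ for some $a>0$. Applying \eqref{eq:epsreg} on a partition of mesh less than $\rho(a)$ gives $e_i\ge a/2$ for large $i$, a contradiction.
\end{proof}

\subsection{Curvature bounds and the comparison manifolds}
For a continuous $W^{1,2}_{\rm loc}$-metric the Ricci tensor is a distribution \cite{GT87}. For smooth $X$ and a test function $\varphi$, the pairing of $\Ric(X,X)$ with $\varphi\dvol$ is
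\begin{equation}\label{eq:weakric}
\mathcal R_g(X,\varphi)=\int\Big(\varphi\big((\dv X)^2-\tr(\nabla X\circ\nabla X)\big)+(X\varphi)\dv X-(\nabla_XX)\varphi\Big)\dvol .
\end{equation}
For smooth $g$ this is the Raychaudhuri identity integrated by parts. It extends to rough $g$ because both sides are continuous under convergence of $g$ in $\mathcal C^0\cap W^{1,2}$.

\begin{defn}[Cosmological comparison condition]\label{def:CCC}
$(M,g,\Sigma)$ satisfies $CCC(\kappa,\beta)$ if $\Sigma$ is a spacelike, acausal, FCC hypersurface and the following conditions hold.
\begin{enumerate}
\item \emph{Mean curvature.} For every compact $K\subset\Sigma$ and $\eta>0$ there is a neighborhood $U$ of $K$ in $M$ such that
\begin{equation}\label{eq:H}
\int_{M_+}|\nabla\varphi|\dvol\le\int_\Sigma\varphi\,dA+(\beta+\eta)\int_{M_+}\varphi\dvol
\end{equation}
for all Lipschitz $\varphi\ge0$ with compact support in $U\cap M_+$ whose gradient is almost everywhere future timelike or zero.
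\item \emph{Ricci curvature.} On every relatively compact open set $U$, $g$ is the uniform limit of Lorentzian $W^{1,2}_{\rm loc}$-metrics $g_j$ with a common Dini modulus such that
\begin{equation}\label{eq:Ric}
\mathcal R_{g_j}(X,\varphi)\ge-(n-1)\kappa\int\varphi\,g_j(X,X)\dvol_{g_j}-\int\varphi\|X\|^2\,d\mu_j
\end{equation}
for all smooth local $g_j$-timelike $X$ and test functions $\varphi\ge0$. Here $\mu_j\ge0$ are measures with $\mu_j(U)\to0$.
\end{enumerate}
\end{defn}

\begin{rem}\label{rem:CCC}
If $g$ is Dini continuous, belongs to $W^{1,2}_{\rm loc}$ and satisfies $\Ric(X,X)\ge-(n-1)\kappa g(X,X)$ in distributions for timelike $X$, then (2) holds with $g_j=g$ and $\mu_j=0$. By mollifying $X$ and $\varphi$ in \eqref{eq:weakric}, inequality \eqref{eq:Ric} extends to continuous $W^{1,2}$-fields $X$ and compactly supported continuous $W^{1,2}$-functions $\varphi\ge0$.

Condition (1) is a one-sided bound on the first variation of area. Suppose that $g$ is Lipschitz and that the future unit normal of $\Sigma$ has a Lipschitz unit extension $\mathbf n$ with $\dv\mathbf n\le\beta+\eta$ near $K$. Then \eqref{eq:H} follows from $|\nabla\varphi|\le-\mathbf n\varphi$ and the divergence theorem. Taking for $\mathbf n$ the normal of a foliation, we see that (1) follows from the classical bound if $g\in\mathcal C^1$ and $\Sigma$ is smooth, and from the smeared out bound of \cite{CGHKS} if $g$ is Lipschitz. In particular, Thm.~\ref{thm:main} contains \cite[Thm.~1.1]{Graf}.
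\end{rem}

Let $f_{\kappa,\beta}$ solve $f''+\kappa f=0$ with $f(0)=1$ and $f'(0)=\beta/(n-1)$. Let $b=b_{\kappa,\beta}\in(0,\infty]$ be its first positive zero. The comparison manifolds of \cite{TG,Graf} are warped products whose warping function is a multiple of $f_{\kappa,\beta}$, and $\Sigma_{\kappa,\beta}$ is the slice $t=0$. We only need that
\begin{equation}\label{eq:model}
\vol_{\kappa,\beta}B_B^+(t)=\area_{\kappa,\beta}B\int_0^{\min(t,b)}f_{\kappa,\beta}(s)^{n-1}\,ds .
\end{equation}
For any positive solution $f$ of $f''+\kappa f=0$ the function $H=(n-1)f'/f$ satisfies
\begin{equation}\label{eq:riccati}
H'+\frac{H^2}{n-1}+(n-1)\kappa=0 .
\end{equation}

\section{Volume comparison}\label{sec:comparison}

Throughout this section the assumptions of Thm.~\ref{thm:main} are in force, and $A\subset\Sigma$ is compact.

\subsection{Construction and properties of the approximating time functions}
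We need a sharp estimate for $\tau_\Sigma$ and a cruder one for $\tau_A$, and we treat both at once. Let $K$ be a compact set as specified below and let $\Lambda$ be a large parameter. Constants $C,c$ never depend on $\Lambda$.

\smallskip
\emph{Case (A).} Here $\varrho=\tau_\Sigma$, $f=f_{\kappa,\beta}$ and $K\subset M_+\cap\{\tau_\Sigma<b\}$. Choose $T\in(0,b)$ with $\tau_\Sigma\le T$ on $K$, and $\chi$ as in Lem.~\ref{lem:tau}(4). Put
\[
S=\{\chi\ge\tfrac12\}\cap\{\tau_\Sigma\le T\},\qquad\varrho_\Lambda=\varrho+\Lambda^{-1/4}(1-\chi).
\]
Let $D$ be a relatively compact, relatively open neighborhood of $S$ in $M_+$ with $\sup_D\tau_\Sigma<b$. Note that $S$ contains every causal curve from $\Sigma$ to a point of $S$.

\emph{Case (B).} Here $\varrho=\varrho_\Lambda=\tau_A$ and $K\subset\{\tau_A>0\}$. We lower $\kappa$ to a negative number $-k^2$ and take $f(t)=\sinh kt$. By Lem.~\ref{lem:tau} the maximizers from $A$ to $K$ lie in a compact set $K_1$ and have bounded velocity. So $\tau_A\ge2\theta\tau_\Sigma$ along them for some $\theta>0$. With a relatively compact open set $U\supset K_1$ put
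\[
S=K_1\cap\{\tau_A\ge2\theta\tau_\Sigma,\ \tau_A\ge2/\Lambda\},\qquad D=U\cap\{\tau_A>\theta\tau_\Sigma,\ \tau_A>1/\Lambda\}.
\]

In both cases let $\Gamma=D\cap\Sigma$, which is empty in case (B), and write $H$ for $(n-1)f'(\varrho)/f(\varrho)$. Define the length scale $\ell=\Lambda^{-1/2}f(\varrho)$. By Lem.~\ref{lem:tau}, $\varrho$ is Lipschitz on $D$ uniformly in $\Lambda$, and
\begin{equation}\label{eq:ell}
\ell+\operatorname{Lip}(\ell)+\ell|H|\le C\Lambda^{-1/2}\quad\text{on }D.
\end{equation}
For $0<s\le1$ let $S_s$ be the union of the sets $M_+\cap B(x,sc_0f(\varrho(x)))$ over $x\in S$. If $c_0$ is small, then $S_1\subset D$ and $\ell$ varies by at most a factor $2$ on each of these sets. In units of $\ell$ these balls have radius comparable to $\sqrt\Lambda$.

Fix a smooth future timelike field $Z$, and write covectors as $p=(p_0,p')$ in orthonormal frames with $e_0=Z/|Z|$. For some $R$ the differential $d\varrho$ lies almost everywhere on $D$ in the compact convex set
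\[
\KK=\{p:\ \sqrt{1+|p'|^2}\le p_0\le R\}.
\]
Let $\KK'$ be a compact convex $O(n-1)$-invariant neighborhood of $\KK$ in the cone $\{p_0>|p'|\}$. On this cone the function $-\frac12\log(p_0^2-|p'|^2)$ has positive definite Hessian. Its restriction to $\KK'$ extends to a smooth $O(n-1)$-invariant function $F_0$ on $\R^n$ with $c\le D^2F_0\le C$. To see this, subtract a small multiple of $p_0^2+|p'|^2$ and take the supremum of the tangent planes over a slightly larger set. Mollify, patch with the unmollified function near $\KK'$, and add the quadratic term back.

By invariance, $F_0$ defines a function $F(x,p)$ on $T^*M$. Local orthonormal frames can be chosen to depend smoothly on $g$ and $x$, so in charts
\begin{equation}\label{eq:Fx}
|F_p(x,p)-F_p(x',p)|\le C\big(|g(x)-g(x')|+|x-x'|\big)(1+|p|),
\end{equation}
with Euclidean norms. Let $W$ be the $W^{1,2}$-closure of the Lipschitz functions with compact support in $D$. These need not vanish on $\Gamma$. Let $u$ be the minimizer on $\varrho_\Lambda+W$ of the strictly convex, coercive functional
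\[
\int_D\Big(F(x,du)+\frac{(u-\varrho_\Lambda)^2}{2\ell^2}-Hu\Big)\dvol-\int_\Gamma(u-\varrho_\Lambda)\,dA .
\]
Put $X=-F_p(x,du)$ and $\vartheta=H+(\varrho_\Lambda-u)/\ell^2$. Then
\begin{equation}\label{eq:EL}
-\int_DX\varphi\dvol=\int_D\vartheta\varphi\dvol+\int_\Gamma\varphi\,dA\qquad(\varphi\in W).
\end{equation}
This says that $\dv X=\vartheta$, and that $-g(X,\mathbf n)=1$ on $\Gamma$, where $\mathbf n$ is the future unit normal. Wherever $du$ lies in the interior of $\KK'$ we have $X=-\nabla u/|\nabla u|^2$.

\begin{lem}\label{lem:C1}
For large $\Lambda$ the function $u$ is $\mathcal C^1$ on $S_{3/4}$, up to $\Gamma$, and there $|u-\varrho_\Lambda|\le C\ell$ and $\|du\|\le C$. After rescaling by $\ell(x_0)$ around any $x_0\in S_{3/4}$, the differential $du$ has a modulus of continuity independent of $\Lambda$ and $x_0$.
\end{lem}

\begin{proof}
Put $y=u-\varrho_\Lambda$, $\ell_0=\ell(x_0)$ and $w=(1+\varepsilon d(\cdot,x_0)/\ell_0)^{-n-1}$. For fixed $\varepsilon$ and large $\Lambda$, \eqref{eq:ell} gives $\|dw\|\le(n+1)\varepsilon w/\ell$. Test \eqref{eq:EL} with $wy$. We use $-Xy\ge c\|dy\|^2-C\|dy\|$, $\|X\|\le C(1+\|dy\|)$ and the trace inequality $\int_\Gamma|\varphi|\le C\int_D(\|d\varphi\|+|\varphi|)$. This yields
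\[
\int w\Big(c\|dy\|^2+\frac{y^2}{\ell^2}\Big)\le C\int w\Big(\|dy\|+\frac{|y|}\ell\Big)+C\varepsilon\int w\,\|dy\|\frac{|y|}\ell .
\]
For small $\varepsilon$ the left hand side is therefore at most $C\int w\le C\ell_0^n$.

Near $\Gamma$ use charts with Dini continuous differential in which $M_+=\{x^0\ge0\}$. There $dA=\alpha(x')\,dx'$ with $\alpha$ Dini continuous, and $\int_\Gamma\varphi\,dA=-\int_{x^0>0}\alpha\,\partial_0\varphi\,dx$. So the boundary term in \eqref{eq:EL} can be included in the principal part. By \eqref{eq:Fx} and the estimate above, $(u(x_0+\ell_0\xi)-\varrho_\Lambda(x_0))/\ell_0$ satisfies the assumptions of Lem.~\ref{lem:dini} with uniform constants.
\end{proof}

\begin{lem}\label{lem:cone}
On $S_{1/2}$ the distance from $du$ to $\KK$ tends to zero uniformly as $\Lambda\to\infty$.
\end{lem}

\begin{proof}
Take $\Lambda_i\to\infty$ and $x_i\in S_{1/2}$, and rescale $u$ and $\varrho_\Lambda$ around $x_i$ as in the last proof. Along a subsequence they converge to Lipschitz functions $u_\infty$ and $\varrho_\infty$ on $\R^n$ or on a half-space, and $u$ converges in $\mathcal C^1_{\rm loc}$. The limit metric is constant. Since $\Lambda^{-1/4}d\chi\to0$ and $\KK$ is closed and convex, $d\varrho_\infty\in\KK$ almost everywhere. By \eqref{eq:ell},
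\[
\dv F_p(du_\infty)=u_\infty-\varrho_\infty,
\]
with the flux condition from \eqref{eq:EL} in the case of a half-space. Lipschitz solutions of this problem are ordered if their data $\varrho_\infty$ are ordered. To see this, test the difference of the equations with $(u_1-u_2)_+e^{-\varepsilon|\xi|}$ for small $\varepsilon$.

On $\R^n$ let $\sigma$ be the support function of $\KK$. For every vector $e$ we have $\varrho_\infty(\cdot+e)\le\varrho_\infty+\sigma(e)$, and hence $u_\infty(\cdot+e)\le u_\infty+\sigma(e)$. So $du_\infty\in\KK$. On a half-space, Lem.~\ref{lem:tau}(1) shows that $\varrho_\infty$ is affine with $-\nabla\varrho_\infty=\mathbf n$. It solves the problem itself, so $u_\infty=\varrho_\infty$.
\end{proof}

The Ricci bound enters only in the next lemma.

\begin{lem}[Gradient estimate]\label{lem:grad}
For large $\Lambda$ we have $|\nabla u|\ge1-Ce^{-c\sqrt\Lambda}$ on $S$.
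\end{lem}

\begin{proof}
Fix a large $\Lambda$. Let $u_j$ be the minimizer obtained by using the metric $g_j$ from Def.~\ref{def:CCC} in $F$, $d\mathrm{vol}$ and $dA$, while keeping $D$, $\varrho_\Lambda$, $\ell$ and $H$. Testing the difference of the equations with $u_j-u$ gives $u_j\to u$ in $W^{1,2}$. Lem.~\ref{lem:C1} holds uniformly in large $j$, so $u_j\to u$ in $\mathcal C^1(S_{1/2})$. By Lem.~\ref{lem:cone}, $du_j$ lies in the interior of $\KK'$ on $S_{1/2}$ for large $j$. Since $du_j$ is bounded and $g_j\in W^{1,2}$, difference quotients and \eqref{eq:Fx} show that $u_j\in W^{2,2}_{\rm loc}$ on $S_{1/2}\setminus\Sigma$.

Until we let $j\to\infty$, all geometric quantities refer to $g_j$ and $u_j$, and we omit the index. The field $X$ is continuous and in $W^{1,2}_{\rm loc}$, and $Xu=1$. Put
\[
N=|X|=1/|\nabla u|,\qquad z=\log N,\qquad G=N^2g^{-1}+2X\otimes X .
\]
The tensor $G$ is uniformly positive definite. Differentiating $X=-N^2\nabla u$ gives
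\[
dz=-\nabla^2u(X,\cdot),\qquad\nabla_YX=-G\,\nabla^2u(Y,\cdot),\qquad\nabla_XX=G\,dz .
\]
In an orthonormal frame with $e_0=X/N$ the matrix of $G$ is $N^2$ times the identity. So the matrix of $\nabla X$ is symmetric, with trace $\vartheta$ and first diagonal entry $Xz$. Since $|\vartheta|\le C/\ell$, we get
\[
\tr(\nabla X\circ\nabla X)\ge\frac{(\vartheta-Xz)^2}{n-1}\ge\frac{\vartheta^2}{n-1}-\frac C\ell\|dz\| .
\]
The function $\dv X=\vartheta$ is Lipschitz, so $\int(\varphi\vartheta^2+\vartheta X\varphi)=-\int\varphi X\vartheta$. Thus \eqref{eq:Ric} and Rem.~\ref{rem:CCC} give, for compactly supported continuous $W^{1,2}$-functions $\varphi\ge0$ on $S_{1/2}\setminus\Sigma$,
\begin{equation}\label{eq:bochner}
-\int G(dz,d\varphi)\ge\int\varphi\Big(Q-\frac C\ell\|dz\|\Big)-C\int\varphi\,d\mu_j,\qquad Q:=X\vartheta+\frac{\vartheta^2}{n-1}+(n-1)\kappa N^2 .
\end{equation}

To estimate $Q$, let $H'$ be the derivative of $H$ with respect to $\varrho$, and put
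\[
m=H'-\frac{2H(\varrho_\Lambda-u)}{(n-1)\ell^2}.
\]
Lem.~\ref{lem:C1}, \eqref{eq:riccati} and \eqref{eq:ell} give $|m|\ell^2\le C\Lambda^{-1/2}$. Moreover,
\[
X\vartheta=m\,X\varrho+\frac{X\varrho_\Lambda-1}{\ell^2},\qquad\frac{\vartheta^2}{n-1}\ge-m-(n-1)\kappa .
\]
For large $j$ the field $X$ is also future timelike for the limit metric. Hence $X\varrho_\Lambda\ge X\varrho\ge N-o(1)$ as $j\to\infty$, by Lem.~\ref{lem:tau} and the reverse Cauchy--Schwarz inequality. Consequently, on $\{z\ge0\}$,
\[
Q\ge(m+\ell^{-2})(X\varrho-1)+(n-1)\kappa(N^2-1)\ge\frac z{2\ell^2}-o(1).
\]

On $\Gamma$ the flux condition gives $N\le-g(X,\mathbf n)=1$. So for $\eta>0$ the function $\zeta=(z-\eta)_+$ vanishes near $\Gamma$, and we extend it by zero to the past of $\Sigma$. Let $x_0\in S$, $\ell_0=\ell(x_0)$ and $B=B(x_0,c_0f(\varrho(x_0))/2)$. Insert $q\zeta^{q-1}\varphi$ into \eqref{eq:bochner}, where $\varphi\ge0$ is supported in $B$. By Young's inequality,
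\[
Cq\zeta^{q-1}\frac{\|dz\|}\ell\le q(q-1)\zeta^{q-2}G(dz,dz)+\frac{C'q}{q-1}\frac{\zeta^q}{\ell^2}.
\]
For a large fixed $q$ the function $y=\zeta^q$ therefore satisfies
\begin{equation}\label{eq:sub}
-\int G(dy,d\varphi)\ge\ell_0^{-2}\int y\varphi-o(1)\sup\varphi .
\end{equation}
Testing with $y$ times a squared cutoff bounds $y$ in $W^{1,2}_{\rm loc}(B)$ uniformly in $j$. Both $y$ and $G$ converge uniformly as $j\to\infty$. So \eqref{eq:sub} holds for the function $y$ built from $g$ and $u$, without the error term.

The same test now gives $\int_{B(x_0,r)}y^2\le\frac12\int_{B(x_0,r+L\ell_0)}y^2$ for a large constant $L$. This can be iterated $c\sqrt\Lambda$ times inside $B$. As $y$ is bounded, the mean of $y^2$ over $B(x_0,\ell_0)$ is at most $C\Lambda^{n/2}2^{-c\sqrt\Lambda}$. A nonnegative subsolution of a uniformly elliptic equation is bounded at the center of a ball by a multiple of its quadratic mean \cite[Thm.~8.17]{GT}. Hence $y(x_0)\le Ce^{-c\sqrt\Lambda}$, with constants independent of $\eta$. Let $\eta\to0$.
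\end{proof}

\subsection{D'Alembert comparison}

\begin{prop}\label{prop:dalembert}
Let $H_\Sigma=(n-1)f_{\kappa,\beta}'(\tau_\Sigma)/f_{\kappa,\beta}(\tau_\Sigma)$. For every Lipschitz $\varphi\ge0$ with compact support in $M_+\cap\{\tau_\Sigma<b\}$,
\begin{equation}\label{eq:dalembert}
-\int_{M_+}V_\Sigma\varphi\dvol\le\int_{M_+}H_\Sigma\,\varphi\dvol+\int_\Sigma\varphi\,dA .
\end{equation}
If $k>0$ and $-k^2\le\kappa$, then $\dv V_A\le(n-1)k\coth(k\tau_A)$ in distributions on $\{\tau_A>0\}$.
\end{prop}

\begin{proof}
Let $K$ be the support of the test function, and let $\delta=Ce^{-c\sqrt\Lambda}$ be the error in Lem.~\ref{lem:grad}. We first show that
\begin{equation}\label{eq:theta}
\vartheta\le H+o(1)\quad\text{uniformly on }K\text{ as }\Lambda\to\infty .
\end{equation}
Since $\varrho_\Lambda=\varrho$ on $K$, it suffices to prove $\varrho-u\le o(1/\Lambda)$ there.

In case (B), a unit speed maximizer from $A$ to a point of $K$ lies in $S$ from time $2/\Lambda$ on. At that time $|u-\tau_A|\le C\ell\le C\Lambda^{-3/2}$, and afterwards $u$ increases at rate at least $1-\delta$. So $\tau_A-u\le C\Lambda^{-3/2}$ on $K$.

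In case (A) put $u_0=\min_{S\cap\Sigma}u$. Integrating along maximizers gives
\begin{equation}\label{eq:lower}
u\ge u_0+(1-\delta)\tau_\Sigma\quad\text{on }S.
\end{equation}
Fix $\eta>0$ and put $s=\eta/\Lambda$. It is enough to show that $u_0>-4s$ for large $\Lambda$, so assume the contrary. On the boundary of $S$ relative to $M_+$ we have
\[
u\ge\min(T,\tfrac12\Lambda^{-1/4})-C\Lambda^{-1/2}>0 .
\]
Therefore $\psi=(u_0+s-u)_+\mathbf 1_S$ is Lipschitz on $M_+$, with compact support in $D$. By \eqref{eq:lower}, $\tau_\Sigma\le2s$ on its support. So for large $\Lambda$ the function $\psi$ is admissible in \eqref{eq:H} for the compact set $S\cap\Sigma$. On $\{\psi>0\}$ we have $-X\psi=1$ and $\varrho_\Lambda-u\ge3s$, and hence
\[
\vartheta\ge H+3\eta f(\tau_\Sigma)^{-2}\ge\beta+2\eta .
\]
Subtracting \eqref{eq:H} from \eqref{eq:EL} gives
\[
\eta\int\psi\dvol\le\int_{\{\psi>0\}}(1-|\nabla u|)\dvol\le C\delta .
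\]
But $\psi$ is uniformly Lipschitz and takes the value $s$, so $\int\psi\dvol\ge cs^{n+1}$. This is impossible for large $\Lambda$, and \eqref{eq:theta} follows.

Let $V=-\nabla\varrho$. By Lem.~\ref{lem:C1}, $u\to\varrho$ uniformly near $K$ with bounded differentials, so $Vu\to V\varrho=1$ weakly on $K$. Since $Vu\ge|\nabla u|\ge1-\delta$, both $Vu$ and $|\nabla u|$ tend to $1$ in $L^1(K)$. The hyperbolic angle between $X$ and $V$ thus tends to zero in measure, and $X\to V$ in $L^1(K)$. Now pass to the limit in \eqref{eq:EL}, using \eqref{eq:theta}.
\end{proof}

Conversely, \eqref{eq:dalembert} implies \eqref{eq:H}, because $|\nabla\varphi|\le-V_\Sigma\varphi$ for the functions considered there. So the mean curvature assumption in Prop.~\ref{prop:dalembert} cannot be weakened.

\subsection{Volume comparison}
Let $C_A=\{\tau_A=\tau_\Sigma>0\}$, so that $B_A^+(t)=C_A\cap\{\tau_\Sigma<t\}$. By Lem.~\ref{lem:tau}(2) this set is closed in $M_+\setminus\Sigma$. We have not shown that almost every point has a unique foot point on $\Sigma$. The next lemma restricts \eqref{eq:dalembert} to $C_A$ without this information.

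\begin{lem}\label{lem:restrict}
For every Lipschitz $\varphi\ge0$ with compact support in $\{0<\tau_\Sigma<b\}$,
\[
-\int_{C_A}V_\Sigma\varphi\dvol\le\int_{C_A}H_\Sigma\,\varphi\dvol .
\]
\end{lem}

\begin{proof}
After multiplying $\varphi$ by a cutoff, we may assume that it is supported in the open set $O=\{\tau_A>0,\ \tau_\Sigma<b\}$. By Prop.~\ref{prop:dalembert}, $\dv V_A$ and $\dv V_\Sigma$ are Radon measures on $O$ with nonpositive singular parts. Put $z=\tau_\Sigma-\tau_A\ge0$. Then $\nabla z=V_A-V_\Sigma$ is a difference of locally bounded future unit vectors, so $g(\nabla z,\nabla z)\ge c\|dz\|^2$ locally. Apply Lem.~\ref{lem:local} in charts to $Y=\sqrt{|\det g|}\,\nabla z$. It shows that the absolutely continuous parts of the two measures agree almost everywhere on $\{z=0\}=C_A\cap O$. Hence the restriction of $\dv V_A$ to $C_A\cap O$ is at most $H_\Sigma\vol$.

Furthermore $V_Az=V_A\tau_\Sigma-1\ge0$. With $\psi_s=(1-z/s)_+$ we therefore have $V_A\psi_s\le0$, and
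\[
-\int\psi_s\,V_A\varphi\dvol\le-\int V_A(\psi_s\varphi)\dvol=\int\psi_s\varphi\,d(\dv V_A).
\]
Let $s\to0$, and use that $V_A=V_\Sigma$ almost everywhere on $C_A$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Write $f=f_{\kappa,\beta}$. For $\chi$ as in Lem.~\ref{lem:tau}(4), let $\nu$ be the image of the measure $\chi\mathbf 1_{C_A}\vol$ under $\tau_\Sigma$. Apply Lem.~\ref{lem:restrict} to $\varphi=\chi\,\psi(\tau_\Sigma)f(\tau_\Sigma)^{1-n}$, where $\psi\ge0$ is a test function on $(0,b)$. Since $V_\Sigma\chi\le0$, we obtain $\int\psi'f^{1-n}\,d\nu\ge0$. Hence
\[
\nu=a_\chi f^{n-1}\,dt\quad\text{on }(0,b),\qquad\text{with }a_\chi\text{ nonincreasing}.
\]

Let $\zeta\ge0$ be a compactly supported Lipschitz function equal to $1$ near $A$. Using $\zeta\,(s-\tau_\Sigma)_+$ in \eqref{eq:dalembert} gives
\[
\int_{\{0<\tau_\Sigma<s\}}\zeta\dvol\le s\int_\Sigma\zeta\,dA+o(s).
\]
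By Lem.~\ref{lem:tau}(2), the points of $C_A\cap\supp\chi$ with $\tau_\Sigma<s$ lie within distance $Cs$ of $A$. So $a_\chi(0+)\le\int_\Sigma\zeta\,dA$, and therefore $a_\chi\le\area A$.

Suppose that $\tau_\Sigma>b$ somewhere. Following a maximizer we find a point $x_0$ with $\tau_\Sigma(x_0)=b$. Choose $\chi=1$ near $x_0$, and apply the above to the compact set $\Sigma\cap\supp\chi$ in place of $A$. This set contains the foot points of all points with $\chi>0$. Since $f(t)=O(b-t)$, the part of $\{b-s<\tau_\Sigma<b\}$ near $x_0$ has volume $O(s^n)$. On the other hand, $\tau_\Sigma$ is Lipschitz and increases at a rate bounded below along the flow lines of $Z$. By Fubini's theorem this volume is at least $cs$, a contradiction. So $\tau_\Sigma\le b$. The level set $\{\tau_\Sigma=b\}$ has measure zero, because $d\tau_\Sigma\ne0$ almost everywhere on $M_+$.

Now take cutoffs $\chi$ equal to $1$ on larger and larger compact sets. A subsequence of the bounded monotone functions $a_\chi$ converges pointwise, and its limit $a$ satisfies \eqref{eq:main}. By \eqref{eq:model}, the volume ratio multiplied by $\area_{\kappa,\beta}B$ is the mean of $a$ over $(0,\min(t,b))$ with weight $f^{n-1}$. It is therefore nonincreasing and at most $\area A$.
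\end{proof}

\section{Applications}\label{sec:app}

The number $b_{\kappa,\beta}$ is finite if $\kappa>0$, or if $\kappa\le0$ and $\beta<-(n-1)\sqrt{|\kappa|}$. In these cases Thm.~\ref{thm:main} contains the globally hyperbolic form of Hawking's theorem. Combining it with Prop.~\ref{prop:U} and exhausting $\Sigma$ by compact sets gives the following.

\begin{cor}
Let $(M,g)$ be globally hyperbolic with Dini continuous $g$, and let $(M,g,\Sigma)$ satisfy $CCC(\kappa,\beta)$.
\begin{enumerate}
\item If $g$ is log-Lipschitz along a smooth timelike vector field, then all conclusions of Thm.~\ref{thm:main} hold. In particular,
\[
\tau_\Sigma\le b_{\kappa,\beta}\qquad\text{and}\qquad\vol J^+(\Sigma)\le\area\Sigma\int_0^{b_{\kappa,\beta}}f_{\kappa,\beta}^{\,n-1}\,dt .
\]
\item If $g$ is H\"older continuous along a smooth timelike vector field, then either the same conclusions hold, or some maximizer of positive length has no unit speed parametrization with bounded velocity.
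\end{enumerate}
\end{cor}

The volume bound is also finite in the borderline case $\kappa<0$, $\beta=-(n-1)\sqrt{|\kappa|}$, provided that $\Sigma$ has finite area. Here $b_{\kappa,\beta}=\infty$, and $\vol J^+(\Sigma)\le\area\Sigma/|\beta|$.

\section{The modulus of continuity}\label{sec:example}

We now prove Thm.~\ref{thm:example}. The metric $g$ will contain a null shell of negative energy. We add a small current to the shell and then reparametrize its generators so that its Ricci tensor becomes small in $L^1$. The reparametrization uses the soldering freedom of null shells, see \cite{BO}. Its distortion is a variant of the singular constructions of Carleson \cite{Carleson} and Kahane \cite{Kahane}.

\begin{proof}[Proof of Thm.~\ref{thm:example}]
\emph{The limit metric.} In coordinates $(u,v,x,y)\in\R^3\times\R^{n-3}$ let
\[
g_0=-2\,du\,dv+dx^2+|dy|^2,\qquad g=-2\,du\,dv+(1+u_+)^2dx^2+|dy|^2 .
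\]
Let $\Sigma=\{v=-F(u)\}$, where $F(0)=0$ and $F'=\frac12(1+u_+)^2$. The cones of $g$ lie in those of $g_0$, and $\Sigma$ is a spacelike Cauchy hypersurface for $g_0$. So $g$ is globally hyperbolic and $\Sigma$ is acausal and FCC. The unit normal of $\Sigma$ extends to the divergence free field $(\partial_u+F'\partial_v)/(1+u_+)$. Rem.~\ref{rem:CCC} and Prop.~\ref{prop:U} now give (1).

Let $A\subset\Sigma$ be given by $-\frac14\le u\le-\frac18$ and $(x,y)\in[0,1]^{n-2}$. Follow the unit vector $\partial_u+\frac12\partial_v$ for a time $t\le\frac12$ from a point of $A$ with $u=u_0$. Any causal curve to the same endpoint from a point of $\Sigma$ with $u=u_1=u_0+s$ has squared length at most
\[
2\Delta u\,\Delta v=(t-s)(t+s+2F(u_1)-u_1)\le t^2 .
\]
Here we used that $2F(u_1)-u_1$ vanishes for $u_1\le0$ and is at most $2s^2$ otherwise. So these normal segments realize $\tau_\Sigma$, and their volume element is $(1+u_+)\,dt\,dA$. Thus $\vol B_A^+(t)=t\area A$ for $t\le\frac18$, while $\vol B_A^+(\frac12)>\frac12\area A$. This proves (3).

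\smallskip
\emph{A singular reparametrization.} Let $\omega(r)=|\log r|^{-1/2}$ for small $r$. Given a small $\eta>0$, we will choose in this order a small $\varepsilon$, a large integer $Q$, a large integer $i_0$ and a small $\delta$. Fix a large integer $L$ and a test function $\zeta\ge0$ on $(1,2)$ with integral $1$. Put $\alpha_i=\varepsilon i^{-1/2}$, $\lambda=2L^{-i_0}$ and
\[
\xi(r,s)=\sum_{i=i_0}^{Qi_0}\alpha_i\,\zeta(L^ir)\sin(L^is).
\]
Then $|\partial^a\xi|\le C\varepsilon\omega(r)r^{-|a|}$ for $|a|\le3$. Let $G$ solve $G_r=\xi G_s$ with $G=s$ for $r\ge\lambda$. It is independent of $r$ for small $r$. The function $\theta=\log G_s$ satisfies $\theta_r=\xi\theta_s+\xi_s$. Differentiate this equation in $s$ and integrate along the characteristics $ds/dr=-\xi$. Since $|\xi_s|\le1/(8r)$ and $r^{-1/4}\omega(r)$ is decreasing, Gronwall's inequality bounds $\theta_s$ and $\theta_{ss}$. The equation then bounds the remaining derivatives:
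\begin{equation}\label{eq:thetabd}
|\partial^a\theta|\le C\varepsilon\omega(r)r^{-|a|}\qquad(|a|=1,2,\ 0<r\le\lambda).
\end{equation}
Also $|\theta|\le\sum\alpha_i\le2\varepsilon\sqrt{Qi_0}$, so $G_s\le\lambda^{-1/4}$ for large $i_0$.

While $L^ir$ runs through $(1,2)$, the quantity $\sigma=L^is$ follows the equation $\sigma'=-\sin\sigma$ for the time $\alpha_i$. On the characteristic starting at $(0,s)$, its initial value differs from $L^is$ by at most $2\alpha_i/L$. With $P=\sum\alpha_i^2\ge\varepsilon^2\log Q$ we obtain
\[
\theta(0,s)=-\sum_i\Big(\alpha_i\cos(L^is)+\frac{\alpha_i^2}2\sin^2(L^is)\Big)+O\big((L^{-1}+\varepsilon)P\big).
\]
The sum has mean $P/4$ and variance at most $P$. For large $Q$, Chebyshev's inequality shows that the periodic function $G_s(0,\cdot)$ is at most $\eta$ outside a set of relative measure $\eta$.

In new coordinates $(U,V,X,y)$ put
\[
k=2/\eta,\qquad r=|U|,\qquad s=V+kX,\qquad p=\tfrac12(1+G_s),\qquad c=k(1-1/p).
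\]
Then $p\ge\frac12$ and $|c|\le k$. Define a smooth map, equal to the identity for $r\ge\lambda$, by
\[
\Phi(U,V,X,y)=\Big(\frac Up,\ V+\frac{G-s}2+\frac{Upc^2}2,\ X+Uc,\ y\Big).
\]
Let $\mathcal E$ denote any term bounded by $C_\eta\varepsilon\omega(r)$ whose first derivatives are bounded by $C_\eta\varepsilon\omega(r)/r$. By \eqref{eq:thetabd} the derivatives of $c$ obey the latter bound, and
\begin{equation}\label{eq:pull}
\begin{gathered}
\Phi^*du=p^{-1}(dU+\mathcal E),\qquad\Phi^*dx=dX+c\,dU+\mathcal E,\\
\Phi^*dv=p\big(dV+c\,dX+\tfrac12c^2dU+\mathcal E\big).
\end{gathered}
\end{equation}
Hence $\Phi^*g_0=g_0+\mathcal E$. Choose $\varepsilon$ so that $C_\eta\varepsilon\le1$. Then $\Phi^*g_0-g_0$ is bounded by $\omega(\lambda)$ and has the modulus $C\omega$, with $C$ independent of all parameters.

\smallskip
\emph{The approximating metrics.} Let $\phi$ be the convolution of $u_+$ with an even, nonnegative mollifier supported in $[-\delta,\delta]$, and put
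\[
\bar g=-2\,du\,dv+(1+\phi)^2dx^2+2\eta\phi\,dv\,dx+|dy|^2,\qquad\tilde g=\Phi^*\bar g .
\]
We have $0\le\phi(U/p)\le r/p+\delta$ and $0\le\phi'\le1$. So by \eqref{eq:pull}, for small $\delta$ the tensor $\Phi^*(\bar g-g_0)$ is $C_\eta$-Lipschitz and bounded by $C_\eta\lambda$ on $\{r\le\lambda\}$. Elsewhere it equals $\bar g-g_0$. Thus, for small $\lambda$, $\tilde g$ is a smooth Lorentzian metric. On each bounded set it is $C\eta$-close to $g$ and has the modulus $C\omega$.

It remains to estimate $\Ric_{\tilde g}=\Phi^*\Ric_{\bar g}$ on a bounded set. For $|u|\ge\delta$ we have $\Ric_{\bar g}=O(\eta)$, since $\bar g$ is flat there if $\eta=0$. On $\{r\le\lambda\}$ we have $\|D\Phi\|^2\le C_\eta\lambda^{-1/2}$. So this part contributes at most $C\eta+C_\eta\lambda^{1/2}$ to the $L^1$-norm. For $|u|\le\delta$ we have $\phi=O(\delta)$ and $\phi''=O(1/\delta)$, and the terms of the Ricci tensor that are linear in second derivatives give
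\[
\Ric_{\bar g}=-\phi''(u)\,du\,(du+\eta\,dx)+O(1).
\]
For fixed $\Phi$ the terms $\mathcal E$ in \eqref{eq:pull} are $O(r)$, and $p$ is independent of $U$ near $U=0$. Also $\int\phi''(U/p)\,dU=p$ and $1/p+\eta c=2-1/p$. As $\delta\to0$, the contribution of $\{|u|\le\delta\}$ is therefore at most
\[
C\int\big(|2-1/p|+\eta\big)\,dV\,dX\,dy+o(1),
\]
where the integral extends over a bounded part of $\{U=0\}$. Finally, $0\le2-1/p\le2\min(1,G_s)$, and the last function has mean at most $4\eta$. Altogether $\|\Ric_{\tilde g}\|_{L^1}\le C\eta$. Taking $\eta=1/j$ proves (2).
\end{proof}

\appendix
\section{Some results from elliptic theory}

In this appendix norms and balls are Euclidean. The first lemma is of a well-known type (cf.\ \cite{Lieberman}). We include Campanato's argument because we need the boundary case with uniform constants.

\begin{lem}\label{lem:dini}
Let $Q=B_2\cap\{\xi^0>-s\}$ with $s\in[0,\infty]$. Let $a(\xi,p)$ be smooth in $p$, with symmetric derivative satisfying $\lambda\le a_p\le\lambda^{-1}$, and suppose that
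\[
|a(\xi,p)-a(\xi',p)|\le\omega(|\xi-\xi'|)(1+|p|)
\]
for a Dini modulus $\omega$. Let $u\in W^{1,2}(Q)$ satisfy $\int_Qa(\xi,Du)\cdot D\varphi=\int_Q\mathsf b\varphi$ for all $\varphi\in W^{1,2}(Q)$ vanishing near $\partial B_2$, where $|\mathsf b|\le\lambda^{-1}(1+|u|)$. Then $u\in\mathcal C^1(\bar Q\cap B_1)$. Its norm and a modulus of continuity of $Du$ depend only on $n$, $\lambda$, $\omega$ and $\|u\|_{W^{1,2}}$.
\end{lem}

\begin{proof}
Fix $\xi\in\bar Q\cap B_1$ and put $Q_r=Q\cap B_r(\xi)$. Let $E_u(r)$ be the quadratic mean over $Q_r$ of the difference between $Du$ and its average. Let $m(r)$ be the quadratic mean of $1+|u|+|Du|$. Let $U$ solve the problem on $Q_r$ with $a$ frozen at $\xi$, with $\mathsf b=0$, and with $U=u$ on the spherical part of the boundary. Testing with $u-U$ bounds the quadratic mean of $D(u-U)$ by $C(\omega(r)+r)m(r)$.

For $i\ge1$ the derivative $D_iU$ solves a linear uniformly elliptic equation with homogeneous conormal condition. By even reflection it extends to a solution on $B_r(\xi)$. The De Giorgi--Nash theorem \cite[Thm.~8.22]{GT} and Caccioppoli's inequality give $\alpha>0$ such that
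\[
\int_{Q_\rho}|DD_iU|^2\le C(\rho/r)^{n-2+2\alpha}r^{n-2}E_U(r)^2\qquad(\rho\le r/4).
\]
The equation bounds $D_0^2U$ by the other second derivatives. Poincar\'e's inequality then gives $E_U(\rho)\le C(\rho/r)^\alpha E_U(r)$. Hence, for a small $\theta$ and $r_k=\theta^kr_0$,
\[
E_u(r_{k+1})\le\tfrac12E_u(r_k)+C(\omega(r_k)+r_k)\,m(r_k).
\]
Comparing consecutive averages of $Du$ and of $u$ gives
\[
m(r_k)\le C\Big(m(r_0)+\sum_{i\le k}E_u(r_i)+r_0\max_{i\le k}m(r_i)\Big).
\]
By the Dini condition $\sum_k(\omega(r_k)+r_k)$ is small if $r_0$ is. The two inequalities then bound $\sup_km(r_k)$ and show that $\sum_kE_u(r_k)$ converges uniformly in $\xi$. This proves the lemma.
\end{proof}

For the Laplacian the next statement goes back to \cite{APR}. The test function in its proof is of the type used in \cite{BG}.

\begin{lem}\label{lem:local}
Let $z\ge0$ be a Lipschitz function on an open subset of $\R^n$. Let $Y$ be a measurable vector field with $|Y|\le C|Dz|$ and $Y\cdot Dz\ge c|Dz|^2$, and suppose that $\mu=\dv Y$ is a Radon measure. Then the absolutely continuous part of $\mu$ vanishes almost everywhere on $\{z=0\}$.
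\end{lem}

\begin{proof}
First suppose that the data are given on $B_1$ and that $\{z>0\}$ has measure $\varepsilon\le|B_1|/2$. Put $\mathsf k=\int_{B_1}|Dz|+|\mu|(B_1)$, which we may assume to be positive. The Sobolev--Poincar\'e inequality gives $\|z\|_{L^{n/(n-1)}}\le C\mathsf k$. Testing with a cutoff times $1-(1+z/\mathsf k)^{-1/n}$ gives
\[
\int_{B_{1/2}}|Dz|^2(1+z/\mathsf k)^{-1-1/n}\le C\mathsf k^2 .
\]
By the Cauchy--Schwarz and H\"older inequalities,
\begin{equation}\label{eq:small}
\int_{B_{1/2}}|Dz|\le C\mathsf k\Big(\int_{\{z>0\}}(1+z/\mathsf k)^{1+1/n}\Big)^{1/2}\le C\mathsf k\,\varepsilon^{1/(2n^2)} .
\end{equation}

Now let $x$ be a density point of $\{z=0\}$ at which $|\mu-m\,d\xi|(B_r(x))=o(r^n)$ for some $m\in\R$. Almost every point of $\{z=0\}$ is of this kind, and $m$ is the density of the absolutely continuous part of $\mu$. Put $J(r)=r^{-n-1}\int_{B_r(x)}|Dz|$. Rescaling \eqref{eq:small} gives $J(r/2)\le o(1)(J(r)+1)$, so $J(2^{-i})\to0$. For a test function $\zeta$ on $B_1$ with integral $1$, and $r=2^{-i}$, we conclude that
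\[
|m|=\lim_{i\to\infty}r^{-n}\Big|\int\zeta\Big(\frac{\cdot-x}r\Big)\,d\mu\Big|\le C\lim_{i\to\infty}J(r)=0.\qedhere
\]
\end{proof}

\end{document}
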